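\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pmax}{\phi_{\max}}
\newcommand{\pmid}{\phi_{\rm mid}}
\newcommand{\ath}{\alpha_{\rm th}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\Var}{\operatorname{Var}}

\title{Memory Lifetimes and Exact Retrieval Phase Diagrams\\ in Continuous Dense Associative Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a memory survives thermal noise in Dense Associative Memory on the $N$-sphere with $M=e^{\alpha N}$ random patterns. For the log-sum-exp (LSE) kernel, we prove that the lifetime of a typical memory and the relaxation time of Langevin dynamics both equal $e^{N\Delta}$ up to polynomial factors, with $\Delta$ in closed form throughout the retrieval region. The exponent vanishes on a recently predicted spinodal, beyond which mixing takes polynomial time. At low temperature it can be strictly smaller than the Kramers estimate, because neighboring patterns offer a faster exit than the noise floor does. For the log-sum-ReLU (LSR) kernel with support edge $\phi_c$, we prove that the retrieval boundary is the line $\alpha=-\frac12\ln(1-\phi_c^2)$ at every positive temperature. We also obtain the quenched free energy of both models. For LSR it passes through infinitely many transitions between mixture states as the load approaches the boundary. The proofs use neither replicas nor a Gaussian approximation.
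\end{abstract}

\section{Introduction}

An associative memory recovers a stored pattern from a corrupted copy. The network of \citet{hopfield} does this for a number of patterns linear in the number $N$ of neurons \citep{ags}. Higher-order interactions make the capacity polynomial \citep{kh}, and exponential interactions make it exponential \citep{demircigil}. With continuous states, the update of such a Dense Associative Memory (DAM) is a softmax attention step \citep{ramsauer}. \citet{lm} computed its noiseless capacity through the Random Energy Model (REM) of \citet{derrida}.

Recent work has added a heat bath. \citet{pps1} compared the free energy of one memory with a REM noise floor, using Gaussian tails for the alignments. They obtained critical lines ending at $\alpha=1/2$ for both the LSE kernel and the LSR kernel of \citet{hoover}. They also predicted a threshold below which LSR memories are isolated from all interference, and \citet{petrova} examined these predictions by simulation. \citet{ota} found paramagnetic, condensed and frozen phases in a related model with Gaussian patterns.

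The closest work to ours is \citet{pps2}. Using the exact spherical tails, they derived the LSE spinodal at a physics level of rigor and estimated the lifetime of a memory by Kramers escape along a one-dimensional free energy profile. They left LSR as an open problem.

A profile in the target alignment alone cannot decide the lifetime. The state moves for an exponentially long time, so it reaches places where a single competing pattern is much stronger than the typical noise floor. We control the energy at all points of the sphere at once, and then prove matching upper and lower bounds on the dynamics.

Our contributions are: (i) the exact LSE lifetime and relaxation exponent (Theorem~\ref{thm:life}), which proves the spinodal of \citet{pps2} and corrects their lifetime estimate at low temperature; (ii) the exact LSR retrieval boundary, together with the smaller load below which memories are truly isolated (Theorem~\ref{thm:lsr}); and (iii) the quenched free energies of both models (Theorems~\ref{thm:free} and~\ref{thm:cascade}).

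\paragraph{Paper outline.}
Section~\ref{sec:model} defines the two networks. Section~\ref{sec:stat} sets up the dynamics and establishes a uniform noise floor. Section~\ref{sec:trans} states the results and compares the phase diagrams with earlier ones. Section~\ref{sec:concl} lists what remains open. Proofs are in Appendices~\ref{app:A}--\ref{app:C}.

\section{Dense Associative Memory on the Sphere}\label{sec:model}

We rescale states to the unit sphere in $\mathbb R^N$, with uniform probability measure $\sigma$. The patterns $\xi^1,\dots,\xi^M$ are independent with law $\sigma$, where $M=\lceil e^{\alpha N}\rceil$ and $\alpha>0$. The alignments are $\phi^\mu(x)=x\cdot\xi^\mu$. We write $m=\max_\mu\phi^\mu$ and $m_1=\max_{\mu\ge2}\phi^\mu$.

Up to an additive constant, the LSE energy with sharpness $\lambda>0$ (also denoted $\beta_{\rm net}$) is
\begin{equation}
H_{\rm LSE}=-\frac1\lambda\ln p,\qquad p(x)=\sum_{\mu}e^{\lambda N\phi^\mu(x)}.
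\end{equation}
The LSR energy with rescaled sharpness $b>1$ is
\begin{equation}
H_{\rm LSR}=-\frac Nb\ln\sum_\mu K(\phi^\mu),\qquad K(\phi)=b(\phi-\phi_c)_+,\qquad \phi_c=1-\frac1b .
\end{equation}
This is the scaling of \citet{pps1}, with the regularizer $\epsilon$ set to zero as in their thermodynamic calculation. A pattern is \emph{active} at $x$ if $\phi^\mu(x)>\phi_c$.

All parameters, including the temperature $T=1/\beta>0$, stay fixed as $N\to\infty$. Constants $c,C>0$ depend only on them and may change from line to line. We write $A\lesssim B$ if $A\le N^CB$ for large $N$, and $A\approx B$ if $A\lesssim B\lesssim A$. The abbreviation w.h.p.\ means with probability tending to one over the patterns.

\section{Statistical Mechanics of the Landscape}\label{sec:stat}

\subsection{Gibbs Measure and Langevin Dynamics}

Let $G=e^{-\beta H}$, $Z=\int G\,\dd\sigma$ and $\pi=G\sigma/Z$. The Langevin dynamics on the sphere has generator $G^{-1}\operatorname{div}(G\nabla\,\cdot\,)$ and semigroup $P_t$. Its Dirichlet form and relaxation time are
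\begin{equation}
\mathcal E(f)=\int|\nabla f|^2\dd\pi,\qquad \trel=\sup_f\frac{\Var_\pi f}{\mathcal E(f)} .
\end{equation}
For LSR, where $G$ may vanish, $P_t$ is the symmetric Markov semigroup of the closure of $\mathcal E$ on Lipschitz functions. A polynomial change of the time unit affects none of our exponents.

The \emph{thermal cloud} $\nu$ is the Gibbs measure of the network that stores only $\xi^1$. Retrieval means that the law of the state is close to $\nu$ in total variation distance $\|\cdot\|$. Closeness to $\pi$ means that the memory is lost. Indeed, the cell $V=\{\phi^1>m_1\}$ has $\mathbb E\,\pi(V)=1/M$ by exchangeability, while the proofs show that $\nu(V)\to1$ in the retrieval region.

\subsection{Geometric Entropy and Cap Volumes}

One alignment has density $c_N(1-t^2)^{(N-3)/2}$ under $\sigma$, with $c_N$ of order $\sqrt N$. Its rate function $I(t)=-\frac12\ln(1-t^2)$ is minus the geometric entropy. For $t$ in a compact subset of $(0,1)$, the cap volume $v(t)=\sigma(\phi^1\ge t)$ satisfies
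\begin{equation}\label{eq:cap}
v(t)\approx e^{-NI(t)},\qquad v(t+1/N)\ge c\,v(t).
\end{equation}
For $s>0$ put
\begin{equation}
\Lambda(s)=\max_t\,[st-I(t)],\qquad \phi_s=\frac{\sqrt{1+4s^2}-1}{2s},\qquad \pmax=\sqrt{1-e^{-2\alpha}} .
\end{equation}
The maximum is attained at $\phi_s$, so the LSE thermal cloud sits at alignment $\phi_\beta$. Since $I(\pmax)=\alpha$, a union bound gives $m_1(\xi^1)\le\pmax+C\ln N/N$ w.h.p.

\subsection{Crosstalk and a Uniform Noise Floor}

\begin{lemma}\label{lem:count}
Fix a subfamily of $M'\ge M/3$ patterns, and let $n(x,t)$ count its members with $\phi^\mu(x)\ge t$. W.h.p., for all $x$ and $t$ simultaneously,
\[
|n-M'v(t)|\le N^{3/2}\sqrt{\max\{n,M'v(t)\}},\quad\text{and hence}\quad \tfrac12M'v(t)-N^3\le n\le 2M'v(t)+N^3 .
\]
\end{lemma}

Define the floor alignment by $\lambda\phi_*=\max_{|t|\le\pmax}[\lambda t+\alpha-I(t)]$, that is,
\begin{equation}
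\phi_*=\begin{cases}\pmax,&\alpha\le I(\phi_\lambda),\\ (\alpha+\Lambda(\lambda))/\lambda,&\alpha\ge I(\phi_\lambda).\end{cases}
\end{equation}
It increases strictly with $\alpha$ and satisfies $\phi_*\ge\pmax$. This is the REM value found by \citet{lm} at a single point. The next statement holds at all points.

\begin{proposition}\label{prop:land}
W.h.p., uniformly in $x$, we have $p\approx e^{\lambda N\max(m,\phi_*)}$. The same holds for the sum over $\mu\ge2$, with $m_1$ in place of $m$. Consequently the LSE weight satisfies
\begin{equation}\label{eq:mix}
G\approx w_0+\sum_{\mu=1}^Mw_\mu,\qquad w_0=e^{\beta N\phi_*},\qquad w_\mu=e^{\beta N\phi^\mu}\,\mathbf 1\{\phi^\mu\ge\phi_*\},
\end{equation}
and at most $N^C$ of these terms are nonzero at any point.
\end{proposition}

Up to $O(\ln N)$, the LSE energy is thus a flat floor with $M$ identical wells, which may overlap.

\section{Retrieval Transition}\label{sec:trans}

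\subsection{LSE Retrieval Transition}

Two loads govern the LSE model. For $\beta\le\lambda$ they coincide, $\alpha_c=\alpha_{\rm eq}=I(\phi_\beta)$. For $\beta>\lambda$ they are
\begin{equation}
\alpha_c=\lambda\phi_\beta-\Lambda(\lambda),\qquad \alpha_{\rm eq}=\frac{\lambda\Lambda(\beta)-\beta\Lambda(\lambda)}{\beta-\lambda}<\alpha_c .
\end{equation}
In both cases $\alpha<\alpha_c$ is equivalent to $\phi_*<\phi_\beta$. The curve $\alpha_c(T)$ is the spinodal of \citet{pps2}.

\begin{theorem}[LSE free energy]\label{thm:free}
W.h.p., $Z\approx e^{N(\alpha+\Lambda(\beta))}$ if $\alpha\le\alpha_{\rm eq}$, and $Z\approx e^{N\beta\phi_*}$ if $\alpha\ge\alpha_{\rm eq}$.
\end{theorem}

For $\beta>\lambda$ this transition is first-order, since the $\alpha$-derivative of the exponent jumps from $1$ to $\beta/\lambda$.

We now turn to the lifetime, for $\alpha<\alpha_c$. A well has weight $e^{N\Lambda(\beta)}$. Its boundary with the floor has weight $e^{N\Gamma_0}$, where
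\[
\Gamma_0=\beta\phi_*-I(\phi_*).
\]
The well also borders other wells. About $e^{N(\alpha-I(q))}$ patterns have overlap $q\le\pmax$ with the target. The midpoint between the target and such a pattern has alignment $r(q)=\sqrt{(1+q)/2}$ with both. The states with common alignment $y$ to the two patterns have volume about $e^{-NI(y/r(q))}$. These borders therefore have total weight $e^{N\Gamma_1}$, where
\begin{align}
\Psi(y,q)&=\alpha+\beta y-I(q)-I\big(y/r(q)\big),\\
\Gamma_1&=\sup\{\Psi(y,q):\ 0\le q\le\pmax,\ \phi_*\le y<r(q)\},
\end{align}
and $\sup\emptyset=-\infty$. Set
\begin{equation}\label{eq:Delta}
\Delta=\Lambda(\beta)-\max(\Gamma_0,\Gamma_1)\quad\text{for }\alpha<\alpha_c,\qquad \Delta=0\quad\text{for }\alpha\ge\alpha_c .
\end{equation}

\begin{theorem}[LSE lifetime]\label{thm:life}
Fix $\alpha,\beta,\lambda>0$. There is a constant $C$ for which the following hold.
\begin{enumerate}
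\item[(a)] W.h.p., $\trel\le N^Ce^{N\Delta}$, and $\|P_t(x,\cdot)-\pi\|\le e^{-N}$ for all $x$ and all $t\ge N^Ce^{N\Delta}$.
\item[(b)] If $\alpha<\alpha_c$, then $\Delta>0$, and w.h.p.\ $\trel\ge N^{-C}e^{N\Delta}$.
\item[(c)] Let $\alpha<\alpha_c$. Let the cue $x_0$ be chosen, given $\xi^1$, independently of the other patterns, with a fixed alignment $\phi^1(x_0)=\phi_{\rm in}\in(\phi_*,1]$. Then
\[
\sup_{N^2\le t\le N^{-C}e^{N\Delta}}\|P_t(x_0,\cdot)-\nu\|\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

So a cue above the floor is retrieved in polynomial time, and the memory is then held until time $e^{N\Delta}$. After that time it is forgotten entirely.

The exponent is explicit. Put $\pmid=r(\pmax)$ and
\begin{equation}\label{eq:dagger}
(y^\dagger,\Gamma^\dagger)=\begin{cases}\big(\phi_{\beta/2},\ \alpha+2\Lambda(\beta/2)\big),&\phi_{\beta/2}^2\le\pmax,\\[2pt] \big(\pmid\,\phi_{\beta\pmid},\ \Lambda(\beta\pmid)\big),&\text{otherwise.}\end{cases}
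\end{equation}
Then $\max(\Gamma_0,\Gamma_1)$ equals $\max(\Gamma_0,\Gamma^\dagger)$ if $y^\dagger\ge\phi_*$, and equals $\Gamma_0$ otherwise. For a sharp kernel, meaning $\alpha\le I(\phi_\lambda)$, this becomes
\begin{equation}\label{eq:three}
\Delta=\begin{cases}
\Lambda(\beta)-\beta\pmax+\alpha,&\beta_1\le\beta\le2\beta_1\quad\text{(floor)},\\
\Lambda(\beta)-2\Lambda(\beta/2)-\alpha,&2\beta_1\le\beta\le\beta_2\quad\text{(exponentially many neighbors)},\\
\Lambda(\beta)-\Lambda(\beta\pmid),&\beta\ge\beta_2\quad\text{(nearest neighbors)},
\end{cases}
\end{equation}
with $\beta_1=\pmax/(1-\pmax^2)$ and $\beta_2=2\sqrt{\pmax}/(1-\pmax)$. The three branches parallel the three regimes of error exponents for random codes \citep{shannon,barg}, which suggested this form.

\subsection{LSR Retrieval Transition}

Define
\begin{equation}
\ath=I(\phi_c),\qquad \alpha_{\rm iso}=I\big((2\phi_c^2-1)_+\big)<\ath,\qquad \kappa=\beta/b .
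\end{equation}

\begin{theorem}[LSR retrieval boundary]\label{thm:lsr}
Fix $b>1$ and any $T>0$. The following hold w.h.p., uniformly over the stated times.
\begin{enumerate}
\item[(a)] If $\alpha>\ath$, then $\sup_x|\dd\pi/\dd\sigma-1|\le e^{-cN}$, and $\|\nu P_t-\sigma\|=o(1)$ for $t\ge C$.
\item[(b)] If $\alpha<\ath$, then $\|\nu P_t-\nu\|=o(1)$ for $t\le N^{-C}e^{N(\ath-\alpha)}$.
\item[(c)] If $\alpha<\alpha_{\rm iso}$, then $\nu P_t=\nu$ for all $t$. If $\alpha_{\rm iso}<\alpha<\ath$, then $\|\nu P_t-\pi\|=o(1)$ for $t\ge e^{CN}$.
\end{enumerate}
\end{theorem}

Below $\ath$, each additional active pattern changes the LSR energy by an amount of order $N$. Mixtures therefore compete with single memories in equilibrium. For $k$ patterns with common overlap $q$, the counting exponent and the length of the centroid are
\begin{equation}
\Sigma_k(q)=k\alpha+\frac{k-1}2\ln(1-q)+\frac12\ln\big(1+(k-1)q\big),\qquad r_k(q)=\sqrt{\frac{1+(k-1)q}{k}} .
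\end{equation}
Let
\begin{equation}
F_k=\sup\Big\{\Sigma_k(q)+\kappa\ln\big(kK(y)\big)-I\big(y/r_k(q)\big):\ 0\le q<1,\ \Sigma_k(q)\ge0,\ \phi_c<y<r_k(q)\Big\}.
\end{equation}

\begin{theorem}[LSR free energy]\label{thm:cascade}
Let $\alpha<\ath$. Only finitely many $F_k$ exceed $-\infty$, and $N^{-1}\ln Z\to\max_{k\ge1}F_k$ in probability. The measure $\pi$ concentrates on states whose number $k$ of active patterns maximizes $F_k$. At fixed $b$ and $T$, the smallest maximizing $k$ tends to infinity as $\alpha\uparrow\ath$.
\end{theorem}

The maximizing $k$ therefore changes infinitely often below $\ath$. Near the boundary, single memories are only metastable. Equilibrium is then carried by mixtures, which are thermal counterparts of the emergent minima of \citet{hoover}.

\subsection{Phase Diagrams and Comparison with Earlier Predictions}

The LSE plane has three regions. For $\alpha<\alpha_{\rm eq}$ the wells jointly dominate $Z$. For $\alpha_{\rm eq}<\alpha<\alpha_c$ the floor dominates, but memories still live exponentially long. For $\alpha\ge\alpha_c$ every initial state is forgotten in polynomial time. The equal-free-energy curves of \citet{pps1,pps2} weigh a single well against the floor. The line $\alpha_{\rm eq}$ differs from them because all $M$ wells contribute to $Z$.

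The Kramers exponent of \citet{pps2} is $\Delta_0=\Lambda(\beta)-\Gamma_0$. Whenever $\phi_*<1$, Eq.~\eqref{eq:dagger} gives
\begin{equation}
\lim_{T\to0}T\Delta=1-\max(\phi_*,\pmid),\qquad \lim_{T\to0}T\Delta_0=1-\phi_* .
\end{equation}
Those authors identified the midpoint $\pmid$, but concluded that for $\alpha>I(\phi_\lambda)$ retrieval is always lost to the floor. Theorem~\ref{thm:life} shows that at low temperature the true lifetime is exponentially shorter than $e^{N\Delta_0}$ whenever $\pmid>\phi_*$. At $\lambda=1$ this covers the loads from about $0.241$ to about $0.579$, which they assign to the floor. For $\alpha=0.5$ the limiting barrier is $0.053$ instead of $0.123$.

For LSR the retrieval boundary is vertical. At $b=3.41$, the value used by \citet{pps1}, it lies at $\ath\simeq0.346$. Their diagram has a threshold at $0.25$ and a critical line continuing to $0.5$. Their prediction of retrieval at every temperature holds below $\ath$ in the sense of an exponentially long lifetime. Complete isolation requires $\alpha<\alpha_{\rm iso}$, and $\alpha_{\rm iso}>0$ only when $b>2+\sqrt2$.

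\section{Conclusion}\label{sec:concl}

The LSE lifetime is set by the heavier of two borders of a well, one with the floor and one with neighboring wells. The LSR lifetime is infinite, exponential or bounded according to the load, and the two thresholds do not depend on temperature.

Three limitations remain. We bound the LSR lifetime between two exponentials for $\alpha_{\rm iso}<\alpha<\ath$, but do not identify its exponent or treat the two endpoints. We do not determine the polynomial prefactors, which matter at the sizes accessible to simulation. Finally, the dynamical results concern Langevin dynamics at fixed $T>0$, and we make no claim about Metropolis chains.

\section*{Impact Statement}

This is a mathematical study of idealized memory models. It uses no data and reports no experiments.

\appendix

\section{Derivation of the Noise Floor and the LSE Free Energy}\label{app:A}

Integrals without a stated measure are taken with respect to $\sigma$.

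\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use the relative Vapnik--Chervonenkis inequality \citep[Theorem~5.1]{bbl}. Take $M'$ independent samples and a class of sets with shatter function $\mathcal S$. With probability at least $1-2\delta$, the count $n$ and the expected count $\bar n$ of every set in the class satisfy
\[
|n-\bar n|\le2\sqrt{\max(n,\bar n)\,[\ln\mathcal S(2M')+\ln(4/\delta)]}.
\]
Half-spaces have $\mathcal S(2M')\le(2M'+1)^{N+1}=e^{O(N^2)}$. Taking $\delta=1/N$ gives the first claim. The second follows from $\sqrt{uu'}\le(u+u')/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:land}]
Write
\[
p(x)=Me^{-\lambda N}+\lambda N\int_{-1}^1e^{\lambda Nt}n(x,t)\,\dd t .
\]
For $t\le0$ we use $n\le M$. Lemma~\ref{lem:count} gives $n\lesssim e^{N(\alpha-I(t))}$ for $0\le t\le\pmax$, and $n\lesssim\mathbf 1\{t\le m\}$ for $t\ge\pmax$. Hence $p\lesssim e^{\lambda N\phi_*}+e^{\lambda Nm}$.

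Conversely, $p\ge e^{\lambda Nm}$. Take $t=\min(\phi_\lambda,\pmax)-C\ln N/N$, with $C$ so large that $Mv(t)\ge8N^3$. Then $n(x,t)\ge Mv(t)/4$ for all $x$, so $p\ge e^{\lambda Nt}n\gtrsim e^{\lambda N\phi_*}$. The same argument applies to the patterns $\mu\ge2$.

Finally, $G=p^{\beta/\lambda}$ and $n(x,\phi_*)\le n(x,\pmax)\lesssim1$, which gives \eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By \eqref{eq:mix}, $Z\approx w_0+MW$, where $W=\int w_\mu$. If $\phi_*\ge1$, then $W=0$. Otherwise Laplace's method gives
\begin{equation}\label{eq:W}
W\approx e^{N\Lambda(\beta)}\ \text{ if }\alpha<\alpha_c,\qquad W\approx e^{N\Gamma_0}\ \text{ if }\alpha\ge\alpha_c .
\end{equation}
In the second case $MW\lesssim w_0$, because $I(\phi_*)\ge\alpha$.

For $\alpha<\alpha_c$ we need the sign of $g=\alpha+\Lambda(\beta)-\beta\phi_*$. If $\phi_*=\pmax$, then $g=\Lambda(\beta)-[\beta\pmax-I(\pmax)]>0$. This settles $\beta\le\lambda$. For $\beta>\lambda$, the function $g$ is affine and decreasing in $\alpha$ on $[I(\phi_\lambda),\alpha_c]$. It is positive at the left end and equals $\alpha_c-I(\phi_\beta)<0$ at the right end. Its zero is $\alpha_{\rm eq}$.
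\end{proof}

\section{Derivation of the LSE Lifetime}\label{app:B}

\subsection{Tools}

The first lemma is a mixture decomposition in the manner of \citet{mr} and \citet{glr}. Call $w$ a \emph{well} if $w(x)=\omega(x\cdot\xi)$ for a unit vector $\xi$ and a log-concave $\omega\ge0$. Constants are wells.

\begin{lemma}\label{lem:wells}
Let $w_\mu$ be finitely many wells, at most $L$ of which are nonzero at any point. Let $f_\mu$ be the mean of a Lipschitz function $f$ under the weight $w_\mu$. Put $J_{\mu\mu'}=\int\min(w_\mu,w_{\mu'})$ and $\mathcal D=\int|\nabla f|^2\sum_\mu w_\mu$. Then
\[
\sum_\mu\int(f-f_\mu)^2w_\mu\le\frac{\mathcal D}{N-3},\qquad \sum_{\mu,\mu'}J_{\mu\mu'}(f_\mu-f_{\mu'})^2\le4L\mathcal D .
\]
\end{lemma}

\begin{proof}
Consider one normalized well. Put $t=x\cdot\xi$ and $\bar f(t)=\mathbb E[f\mid t]$. The level sets of $t$ are $(N-2)$-spheres of radius at most one. So $\mathbb E\Var(f\mid t)$ is at most $1/(N-2)$ times the mean square of the gradient along them.

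The law of $t$ has density $e^{-U}$ on an interval, with $U''\ge(N-3)I''\ge(N-3)/(1-t^2)$. The inequality $\Var\bar f\le\mathbb E[\bar f'^2/U'']$ of \citet{bl} gives $\Var\bar f\le\mathbb E[(1-t^2)\bar f'^2]/(N-3)$. By Jensen's inequality, the last expectation is at most the mean square of the gradient across the level sets. Adding the two bounds and summing over wells proves the first claim.

For the second claim, integrate $(f_\mu-f_{\mu'})^2\le2(f-f_\mu)^2+2(f-f_{\mu'})^2$ against $\min(w_\mu,w_{\mu'})$, and use $\sum_{\mu'}\min(w_\mu,w_{\mu'})\le Lw_\mu$.
\end{proof}

To bound $J_{\mu\mu'}$ from below, suppose $\xi^\mu\cdot\xi^{\mu'}\ge q$ and $y>0$. Let $u,u'$ be the unit vectors along $\xi^\mu\pm\xi^{\mu'}$. Both alignments are at least $y$ when $x\cdot u\ge(y+1/N)/r(q)$ and $|x\cdot u'|\le1/N$. Given $x\cdot u$, the second event has probability at least $cN^{-1/2}$. Thus
\begin{equation}\label{eq:two}
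\sigma\big(\min(\phi^\mu,\phi^{\mu'})\ge y\big)\gtrsim v\big((y+1/N)/r(q)\big).
\end{equation}

Next we need the graph of neighboring patterns to be well connected. Sharper spectral bounds for such graphs are due to \citet{lmsy}. We prove the weak form that we use. From now on $\chi(s)=\min(1,s_+)$.

\begin{lemma}\label{lem:graph}
Let $q=q_N$ lie in a compact subset of $(0,1)$, with $d=Mv(q)\ge N^4$. Write $\mu\sim\mu'$ if $\xi^\mu\cdot\xi^{\mu'}\ge q$. W.h.p., every $g\in\mathbb R^M$ satisfies
\[
\min_z\sum_\mu(g_\mu-z)^2\le\frac{CN}{d}\sum_{\mu\sim\mu'}(g_\mu-g_{\mu'})^2 .
\]
\end{lemma}

\begin{proof}
Split the indices into halves $A$ and $B$. For a point $x$ let
\[
A(x)=\{i\in A:\phi^i(x)\ge q\},\qquad a_i(x)=\chi\big(N(\phi^i(x)-q)\big).
\]
By Lemma~\ref{lem:count} and \eqref{eq:cap}, w.h.p.\ $cd\le\sum_{i\in A}a_i(x)\le|A(x)|\le Cd$ for all $x$, and likewise for $B$.

Let $Q_x(g)=\min_z\sum_{i\in A(x)}(g_i-z)^2$. This is the quadratic form of an orthogonal projection of $\mathbb R^A$ that annihilates constants. Interpolate $g$ by $h=\sum_{i\in A}a_ig_i/\sum_{i\in A}a_i$. By Jensen's inequality, the squared distance from $h(x)$ to the mean of $g$ on $A(x)$ is at most $CQ_x(g)/d$. Hence $\sum_{i\in A(x)}(g_i-h(x))^2\le CQ_x(g)$. Since $\nabla h=\sum_i(g_i-h)\nabla a_i/\sum_ia_i$, Cauchy--Schwarz gives $|\nabla h|^2\le CN^2Q_x(g)/d$.

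Put $z=\int h$. The Poincar\'e inequality of the sphere, with constant $1/(N-1)$, yields
\[
v(q)\sum_{i\in A}(g_i-z)^2=\int\sum_{i\in A(x)}(g_i-z)^2\le C\int Q_x(g)+Cd\,\Var_\sigma h\le CN\int Q_x(g).
\]
Condition on the patterns in $A$. The projections $Q_{\xi^j}$, $j\in B$, are independent. By the last display, the expectation of their sum has least eigenvalue $\ell\ge cd/N\ge cN^3$ on the complement of the constants.

The matrix Chernoff bound \citep[Theorem~1.1]{tropp} applies to independent positive semidefinite matrices of norm at most one and size at most $M$. It states that the least eigenvalue of their sum is below $\ell/2$ with probability at most $Me^{-\ell/8}$, which tends to zero. Since $Q_{\xi^j}(g)\le\sum_{i\in A,\,i\sim j}(g_i-g_j)^2$, we obtain
\[
\frac{cd}N\sum_{i\in A}(g_i-\bar g_A)^2\le\sum_{i\in A,\,j\in B,\,i\sim j}(g_i-g_j)^2,
\]
where $\bar g_A$ is the mean of $g$ on $A$.

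To include $B$, sum $(g_j-\bar g_A)^2\le2(g_j-g_i)^2+2(g_i-\bar g_A)^2$ over the same edges. Every vertex has between $cd$ and $Cd$ neighbors in the other half, so the claim follows.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $f$ be Lipschitz, with $0\le f\le1$ and $0<\pi(f>0)\le2\pi(f)$. Then $\pi_f=f\pi/\pi(f)$ satisfies $\|\pi_fP_t-\pi_f\|^2\le2t\,\mathcal E(f)/\pi(f)$.
\end{lemma}

\begin{proof}
By reversibility, the distance equals $\pi\big((f-P_tf)_+\big)/\pi(f)$. The integrand vanishes outside $\{f>0\}$. The spectral theorem and $(1-e^{-s})^2\le s$ give $\pi\big((f-P_tf)^2\big)\le t\mathcal E(f)$. Now apply Cauchy--Schwarz.
\end{proof}

\subsection{The exponent}

Direct substitution gives
\[
\Psi=\alpha+\beta y+\tfrac12\ln(1-q)+\tfrac12\ln(1+q-2y^2)=\alpha+\beta y+\tfrac12\ln\big[(1-y^2)^2-(q-y^2)^2\big].
\]
The first form is strictly concave in $(y,q)$. The second shows that the best $q$ for a given $y$ is $\min(y^2,\pmax)$, and that $\Psi\le\alpha+\beta y-2I(y)$. Therefore
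\begin{equation}\label{eq:key}
\Gamma_1\le\max_{y\ge\phi_*}\big[\beta y-I(y)+\alpha-I(y)\big]\le\Lambda(\beta)+\alpha-I(\phi_*).
\end{equation}
Let $\alpha<\alpha_c$, so that $\phi_\beta>\phi_*\ge\pmax$. Then $\Gamma_0<\Lambda(\beta)$. The maximum in \eqref{eq:key} could reach $\Lambda(\beta)$ only if $\phi_\beta=\pmax$. Hence $\Delta>0$.

Without constraints, $\Psi$ is maximal at $y=\phi_{\beta/2}$, $q=y^2$. If this violates $q\le\pmax$, concavity moves the maximum to $q=\pmax$. This gives \eqref{eq:dagger}. If $y^\dagger\ge\phi_*$, then $\Gamma_1=\Gamma^\dagger$. Otherwise concavity forces $y=\phi_*$, and $\Gamma_1\le\alpha+\beta\phi_*-2I(\phi_*)\le\Gamma_0$.

When $\phi_*=\pmax$, we have $\Gamma_1\ge\Psi(\pmax,\pmax^2)=\Gamma_0$. Also $y^\dagger$ increases with $\beta$ and equals $\pmax$ at $\beta=2\beta_1$. This gives \eqref{eq:three}.

\subsection{Upper bound: proof of Theorem~\ref{thm:life}(a)}\label{app:upper}

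Changing a weight by polynomial factors changes its Poincar\'e constant by polynomial factors \citep{hs}. So we may replace $G$ by the mixture \eqref{eq:mix} and apply Lemma~\ref{lem:wells} with $L\lesssim1$. If $\phi_*\ge1$, the mixture is constant and $\trel\lesssim1$. Otherwise, for every $z$,
\begin{equation}\label{eq:split}
\int(f-z)^2\sum_{\mu\ge0}w_\mu\le\mathcal D+w_0(f_0-z)^2+W\sum_{\mu\ge1}(f_\mu-z)^2 .
\end{equation}
We must choose $z$ so that this is $\lesssim e^{N\Delta}\mathcal D$.

\emph{Through the floor.} We have $J_{0\mu}=w_0v(\phi_*)\approx e^{N\Gamma_0}$. Lemma~\ref{lem:wells} gives
\begin{equation}\label{eq:star}
\sum_{\mu\ge1}(f_\mu-f_0)^2\lesssim\frac{\mathcal D}{w_0v(\phi_*)} .
\end{equation}
Taking $z=f_0$ gives $\trel\lesssim1+We^{-N\Gamma_0}$. By \eqref{eq:W}, this is the required bound if $\alpha\ge\alpha_c$ or $\Gamma_0\ge\Gamma_1$.

\emph{Through neighbors.} Let $\alpha<\alpha_c$ and $\Gamma_1>\Gamma_0$, and let $(y,q)$ attain $\Gamma_1$. Then $0<q\le\pmax$. Put $q'=q-C\ln N/N$, with $C$ so large that $d=Mv(q')\ge N^4$. By \eqref{eq:two}, every pair with overlap at least $q'$ has $J_{\mu\mu'}\gtrsim e^{N[\beta y-I(y/r(q))]}$. Since $d\approx e^{N(\alpha-I(q))}$, this means $dJ_{\mu\mu'}\gtrsim e^{N\Gamma_1}$.

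Take $z=M^{-1}\sum_{\mu\ge1}f_\mu$. Lemmas~\ref{lem:wells} and~\ref{lem:graph} give
\[
W\sum_{\mu\ge1}(f_\mu-z)^2\lesssim We^{-N\Gamma_1}\mathcal D\approx e^{N\Delta}\mathcal D .
\]
For the floor term, Jensen's inequality, \eqref{eq:star} and \eqref{eq:key} give
\[
w_0(f_0-z)^2\le\frac{w_0}{M}\sum_{\mu\ge1}(f_\mu-f_0)^2\lesssim e^{N(I(\phi_*)-\alpha)}\mathcal D\le e^{N\Delta}\mathcal D .
\]
Thus $\trel\lesssim e^{N\Delta}$ in all cases.

\emph{Arbitrary initial states.} The Harnack inequality of \citet{wang} states that if $\mathrm{Ric}-\mathrm{Hess}\ln G\ge-R$, then
\[
(P_1f(x))^2\le P_1(f^2)(x')\exp\big[R\,\mathrm{dist}(x,x')^2/(1-e^{-2R})\big].
\]
Differentiating $\ln G$ twice shows that $R=CN^2$ is admissible. Integrating over $x'\sim\pi$ bounds the $L^2(\pi)$ norm of the density of $P_1(x,\cdot)$ by $e^{CN^2}$. Hence
\begin{equation}\label{eq:tv}
\|P_t(x,\cdot)-\pi\|\le\exp\big[CN^2-(t-1)/\trel\big],\qquad t\ge1,
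\end{equation}
which completes (a). \qed

\subsection{Lower bound: proof of Theorem~\ref{thm:life}(b) and (c)}

Choose $\delta>0$ with $\phi_*+2\delta<\min(\phi_\beta,\phi_{\rm in})$, taking $\phi_{\rm in}=1$ for (b). Define
\[
D=\{\phi^1\ge\phi_*+2\delta,\ m_1\le\phi_*+\delta\},\qquad f=\chi\big(N[\phi^1-\max(\phi_*,m_1)]\big).
\]

\emph{Step 1: $\pi_f$ is close to $\nu$.} At a point independent of $\xi^2,\dots,\xi^M$,
\begin{equation}\label{eq:ann}
\mathbb P(m_1>\phi_*+\delta)\le Mv(\phi_*+\delta)\le e^{-cN}.
\end{equation}
Also $\nu(\phi^1<\phi_*+2\delta)\le e^{-cN}$. By Markov's inequality, $\nu(D^c)\le e^{-cN}$ w.h.p.

On $D$ we have $f=1$, and by Proposition~\ref{prop:land} the patterns $\mu\ge2$ carry a fraction at most $e^{-cN}$ of $p$. So $G=(1+o(1))e^{\beta N\phi^1}$ on $D$. On all of $\{f>0\}$, the same proposition gives $G\approx e^{\beta N\phi^1}$. It follows that
\[
\|\pi_f-\nu\|=o(1),\qquad \pi(f>0)=(1+o(1))\pi(D),\qquad Z\pi(f)\approx e^{N\Lambda(\beta)} .
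\]

\emph{Step 2: the Dirichlet form.} We have $|\nabla f|\le2N$. Almost everywhere, $\nabla f$ vanishes outside two kinds of layer.

The first layer is $\{\phi_*<\phi^1<\phi_*+1/N\}$. Its part inside $\{f>0\}$ has weight $\lesssim e^{N\Gamma_0}$.

The other layers are $\{\phi^\mu\ge\phi_*,\ 0<\phi^1-\phi^\mu<1/N\}$ for $\mu\ge2$. Put $q_\mu=\xi^1\cdot\xi^\mu$ and $y=(\phi^1+\phi^\mu)/2=r(q_\mu)\,x\cdot u$, with $u$ the unit bisector. On layer $\mu$ we have $y\ge\phi_*$ and $\phi^1\le y+1/N$. So its part inside $\{f>0\}$ has weight $\lesssim g(q_\mu)$, where
\[
g(q)=\int e^{\beta Nr(q)\,x\cdot u}\,\mathbf 1\{r(q)\,x\cdot u\ge\phi_*\}
\]
is nondecreasing in $q$.

W.h.p.\ all $q_\mu\le\pmax+\epsilon$, with $\epsilon=C\ln N/N$. Bound $g(q)$ by $g(0)$ for negative $q$, and insert the densities of $q_\mu$ and $x\cdot u$. This gives
\[
\mathbb E\sum_{\mu\ge2}g(q_\mu)\mathbf 1\{q_\mu\le\pmax+\epsilon\}\lesssim\exp\Big[(N-3)\sup_{0\le q\le\pmax+\epsilon,\ y\ge\phi_*}\Psi(y,q)\Big].
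\]
Wherever $\Psi\ge\Gamma_0$, both $1-q$ and $1+q-2y^2$ are bounded below, so lowering $q$ by $\epsilon$ changes $\Psi$ by $O(\epsilon)$. The supremum is therefore at most $\max(\Gamma_0,\Gamma_1)+C\epsilon$. By Markov's inequality and Step 1, w.h.p.
\begin{equation}\label{eq:cond}
\mathcal E(f)/\pi(f)\lesssim e^{-N\Delta}.
\end{equation}

Since $\{f>0\}\subset V$, we have $\pi(f)=o(1)$ w.h.p. Hence $\Var_\pi f\ge\pi(D)-\pi(f)^2=(1-o(1))\pi(f)$, and \eqref{eq:cond} proves (b). Lemma~\ref{lem:trap} also gives
\begin{equation}\label{eq:stay}
\|\nu P_t-\nu\|=o(1)\quad\text{uniformly for }t\le N^{-C}e^{N\Delta}.
\end{equation}

\emph{Step 3: from the cue to the cloud.} Let $Y$ be the Langevin process of the network that stores only $\xi^1$, started at $x_0$. It is independent of the other patterns. By Lemma~\ref{lem:wells}, its relaxation time is at most $1/(N-3)$. The bound \eqref{eq:tv} applies to $Y$ as well, so its law at time $N^2$ is within $o(1)$ of $\nu$.

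The alignment $\phi^1(Y_s)$ is an autonomous one-dimensional diffusion, and so is stochastically monotone in its starting point. Comparing with the stationary process gives, for every $s$,
\[
\mathbb P\big(\phi^1(Y_s)<\phi_*+2\delta\big)\le\frac{\nu(\phi^1<\phi_*+2\delta)}{\nu(\phi^1\le\phi_{\rm in})}\le e^{-cN}.
\]
The last step holds because $\beta t-I(t)$ increases strictly up to $\phi_\beta$. Together with \eqref{eq:ann}, this gives $\mathbb P(Y_s\notin D)\le e^{-cN}$ after averaging over the patterns.

The true drift is $\beta N$ times the softmax average of the vectors $\nabla\phi^\mu$. It differs from the drift of $Y$ by at most $2\beta N$ everywhere, and by at most $e^{-cN}$ on $D$. By Girsanov's theorem, the relative entropy of the path law of $Y$ on $[0,N^2]$, with respect to that of the true process, is at most
\[
\frac14\int_0^{N^2}\Big[e^{-2cN}+4\beta^2N^2\,\mathbb P(Y_s\notin D\mid\text{patterns})\Big]\dd s .
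\]
This tends to zero in probability. Pinsker's inequality gives $\|P_{N^2}(x_0,\cdot)-\nu\|\to0$. Since $P_t$ contracts total variation, \eqref{eq:stay} completes (c). \qed

\section{Derivation of the LSR Phase Diagram}\label{app:C}

Here $p=\sum_\mu K(\phi^\mu)$, $G=p^{\kappa N}$ and $\nu\propto K(\phi^1)^{\kappa N}\sigma$.

\subsection{Clusters}

For fixed $k\ge2$, the Gram matrix $Q$ of $k$ independent patterns has density proportional to $(\det Q)^{(N-k-1)/2}$, with a normalization polynomial in $N$. Let $\bar q_S$ be the mean off-diagonal entry for a $k$-set $S$. The centroid of $S$ is $r_k(\bar q_S)u_S$, with $u_S$ a unit vector.

Averaging $Q$ over permutations and using the concavity of $\ln\det$ gives $\det Q\le(1-\bar q_S)^{k-1}(1+(k-1)\bar q_S)$. The right side decreases for $\bar q_S\ge0$. So for fixed $q\in[0,1)$,
\begin{equation}\label{eq:first}
\mathbb E\,\#\{S:|S|=k,\ \bar q_S\ge q\}\lesssim e^{N\Sigma_k(q)} .
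\end{equation}

If $r_k(q)\ge\phi_c$, then $1-q\le(1-\phi_c^2)k/(k-1)$, and
\[
\Sigma_k(q)\le k\alpha-(k-1)\ath+\tfrac12+\tfrac12\ln k .
\]
For $\alpha<\ath$ this is negative once $k$ exceeds some $k_0>\phi_c^{-2}$. Thus $F_k=-\infty$ for $k>k_0$. The centroid of an active set has length greater than $\phi_c$. By \eqref{eq:first} with $k=k_0+1$, w.h.p.\ no point has more than $k_0$ active patterns.

\subsection{Proof of Theorem~\ref{thm:lsr}}

(a) We have $p(x)=b\int_{\phi_c}^1n(x,t)\,\dd t$. Its mean $\bar p\approx e^{N(\alpha-\ath)}$ does not depend on $x$. Lemma~\ref{lem:count} gives $|p-\bar p|\lesssim\bar p^{1/2}$ uniformly, so $G=\bar p^{\kappa N}(1+O(e^{-cN}))$. Comparison with $\sigma$ gives $\trel\le2/N$. Since $\dd\nu/\dd\pi\le e^{CN}$, we get $\|\nu P_t-\pi\|\le e^{CN-tN/2}$.

(b) Take $f=\chi(N(\phi_c-m_1))$. Where $f>0$, only pattern 1 can be active, so $G=K(\phi^1)^{\kappa N}$ there. The quantity $\epsilon=\nu(m_1>\phi_c-1/N)$ has mean at most $Mv(\phi_c-1/N)$. Thus w.h.p.\ $\epsilon\lesssim e^{-N(\ath-\alpha)}$. It follows that $\|\pi_f-\nu\|\le2\epsilon$, that $\pi(f>0)\le2\pi(f)$, and that $\mathcal E(f)/\pi(f)\le2N^2\epsilon$. Lemma~\ref{lem:trap} gives the claim.

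(c) Two supports are at positive distance when the overlap of their centers is less than $2\phi_c^2-1$. If $\alpha<\alpha_{\rm iso}$, then $\pmax<2\phi_c^2-1$, so w.h.p.\ the support of pattern 1 is separated from all others. Its indicator agrees $\pi$-almost everywhere with a Lipschitz function of zero Dirichlet form. Hence $\nu$, which is $\pi$ conditioned on this support, is stationary.

Now let $\alpha_{\rm iso}<\alpha<\ath$. The wells $w_\mu=K(\phi^\mu)^{\kappa N}$ satisfy $\sum_\mu w_\mu\le G\le k_0^{\kappa N}\sum_\mu w_\mu$. Choose $q$ with $(2\phi_c^2-1)_+<q<\pmax$, and $y$ with $\phi_c<y<r(q)$. By \eqref{eq:two}, pairs with overlap at least $q$ have $J_{\mu\mu'}\ge e^{-CN}$. Apply Lemmas~\ref{lem:wells} and~\ref{lem:graph} as in \eqref{eq:split}, with no floor term. This gives $\trel\le e^{CN}$. Since $\dd\nu/\dd\pi\le Mk_0^{\kappa N}\le e^{CN}$, the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:cascade}}

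\emph{Upper bound.} The kernel is affine on its support. So where the active set is exactly $S$, with $|S|=k$, we have $p=kK(r_k(\bar q_S)\,x\cdot u_S)$. This region has weight at most $h_k(\bar q_S)$, where
\[
h_k(q)=\int\big[kK(r_k(q)\,x\cdot u)\big]^{\kappa N},\qquad \frac1N\ln h_k(q)\to\sup_{\phi_c<y<r_k(q)}\big[\kappa\ln(kK(y))-I(y/r_k(q))\big].
\]
The function $h_k$ is nondecreasing. For $k=1$ the total weight is at most $Mh_1=e^{N(F_1+o(1))}$.

For $2\le k\le k_0$, let $q_k\in(0,1)$ be the zero of the decreasing function $\Sigma_k$, and fix a small $\eta>0$. By \eqref{eq:first}, w.h.p.\ no $k$-set has $\bar q_S>q_k+\eta$. Divide $[0,q_k+\eta]$ into intervals of length at most $\eta$, and group negative $\bar q_S$ with the first. Apply \eqref{eq:first} and Markov's inequality on each interval, then let $\eta\to0$. The states with exactly $k$ active patterns have total weight at most $e^{N(F_k+o(1))}$. If $F_k=-\infty$, their weight is smaller than any fixed exponential.

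\emph{Lower bound.} For $k=1$ we have $Z\ge Mh_1$. For $k\ge2$, fix $q>0$ with $\Sigma_k(q)>0$, and $y\in(\phi_c,r_k(q))$. Such pairs approach the supremum $F_k$.

Let $\mathcal N$ count the $k$-sets whose overlaps all lie within $\eta$ of $q$. The Gram density gives $\mathbb E\mathcal N=e^{N(\Sigma_k(q)+O(\eta))}$. Condition on $j$ members of a set whose overlaps lie within $\eta$ of $q$. By rotation invariance and the same density, the set is counted with conditional probability at most $e^{N(\Sigma_k-\Sigma_j-(k-j)\alpha+O(\eta))}$. Disjoint sets are independent, so
\[
\frac{\Var\mathcal N}{(\mathbb E\mathcal N)^2}\le\sum_{j=1}^ke^{-N(\Sigma_j(q)-O(\eta))}.
\]
The map $j\mapsto\Sigma_j(q)$ is concave on $[0,k]$ and vanishes at $0$. Thus $\Sigma_j\ge(j/k)\Sigma_k>0$, and for small $\eta$ we have $\mathcal N\ge\frac12\mathbb E\mathcal N$ w.h.p.

For a counted set $S$, consider the band $|x\cdot u_S-y/r_k(q)|\le\eta$. Each member has $\xi^\mu\cdot u_S=r_k(q)+O(\eta)$. On all but a vanishing fraction of the band, the component of $x$ orthogonal to $u_S$ changes each of the $k$ alignments by at most $\eta$. There every member is active, with alignment $y+O(\eta)$.

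A point is used in this way by at most $2^{k_0}$ sets. Therefore
\[
N^{-1}\ln Z\ge\Sigma_k(q)+\kappa\ln(kK(y))-I(y/r_k(q))-O(\eta).
\]
This proves the limit. Comparing with the upper bound for each $k$ proves the concentration statement.

\emph{The cascade.} By the arithmetic--geometric mean inequality,
\[
\Sigma_k(q)-I\big(y/r_k(q)\big)=k\alpha+\tfrac{k-1}2\ln(1-q)+\tfrac12\ln\big(1+(k-1)q-ky^2\big)\le k\big(\alpha-I(y)\big),
\]
with equality at $q=y^2$. Write $y=\phi_c+z/k$. For all $\alpha<\ath$, the strict convexity of $I$ gives
\[
F_k\le A_k:=\max_{z>0}\big[\kappa\ln(bz)-k\big(I(\phi_c+z/k)-I(\phi_c)\big)\big]<A_\infty:=\max_{z>0}\big[\kappa\ln(bz)-I'(\phi_c)z\big].
\]

Conversely, let $z$ attain $A_\infty$, and put $y=\phi_c+z/k$ and $q=y^2$. At $\alpha=\ath$,
\[
\Sigma_k(y^2)=k\big(\ath-I(y)\big)+I(y)+\tfrac12\ln\big(1+(k-1)y^2\big)=\tfrac12\ln k+O(1),
\]
which is positive for large $k$. So this pair is admissible for $\alpha$ close enough to $\ath$. Letting $\alpha\uparrow\ath$ and then $k\to\infty$ gives $\liminf_{\alpha\uparrow\ath}\max_kF_k\ge A_\infty$. Since $A_k<A_\infty$, no fixed $k$ is a maximizer for $\alpha$ close to $\ath$. \qed

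\end{document}
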